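\documentclass[11pt]{article}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}

\newcounter{contador}
\newtheorem{teo}[contador]{Theorem}
\newtheorem{lem}[contador]{Lemma}
\newtheorem{nota}[contador]{Remark}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\cP}{{\mathcal P}}

\title{Global periodicity of the $2$-periodic Lyness recurrence\\
via its fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short elementary proof of the classification, due to Cima, Gasull and
Ma\~nosa, of the globally periodic Lyness recurrences with $2$-periodic complex
coefficients $a,b$. A sum over the fixed points shows that periodicity forces
$0\le ab\le 1$. The behavior of large solutions leaves only $ab=0$ and $ab=1$,
and in these cases the same sums determine $a$ and $b$. No normal forms,
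resultants, elliptic curves or computer algebra are used. Independently, we give
short derivations of their local periodicity conditions for planar maps.
\end{abstract}

\noindent{\sl 2000 Mathematics Subject Classification:}
\texttt{39A11, 39A20, 37C05, 37G05}

\noindent{\sl Keywords:} Periodic maps; Globally periodic recurrences; Lyness
recurrences; Fixed points; Periodicity conditions.

\section{Introduction}

A map $F$ is {\it periodic} if some iterate $F^p$, $p\ge1$, is the identity. A
recurrence is {\it globally periodic} if there is a $p\ge1$ such that
$x_{n+p}=x_n$ for all its well-defined solutions. In both cases we say
{\it $p$-periodic} when $p$ is the least such integer. Several methods for
deciding periodicity are surveyed in \cite{CGMM}.

Our main subject is the $2$-periodic Lyness recurrence
\begin{equation}\label{eq}
x_{n+2}=\frac{a_n+x_{n+1}}{x_n},\qquad
a_n=\begin{cases}a&\text{for $n$ odd},\\ b&\text{for $n$ even},\end{cases}
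\qquad a,b\in\C.
\end{equation}
We give a new proof of the following result of Cima, Gasull and Ma\~nosa
\cite[Thm.~7]{CGM}.

\begin{teo}\label{main}
The recurrence \eqref{eq} is globally periodic exactly in these cases:
\begin{enumerate}[(i)]
\item $a=b=0$, with period $6$, and $a=b=1$, with period $5$;
\item $a=(-1\pm i\sqrt3)/2$ and $b=1/a$, with period $10$.
\end{enumerate}
\end{teo}

The proof in \cite{CGM} computes the normal form at one fixed point up to order
five. It then eliminates a parameter between two large polynomials by a
resultant, discards a factor by a cyclotomic test, and examines the fifth
iterate of the associated map. As noted there, one can also use the
classification of periodic QRT maps \cite{T,D,JRV}, which rests on elliptic
curves. The case $a=b$ is in \cite{CL}. The case $a,b>0$ follows from the work of
Bastien, Ma\~nosa and Rogalski \cite{BMR}, who study the rotation number by means
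of Weierstrass functions.

The proof below uses only the linear part of the map, but at all its fixed points
at once. These points lie on the intersection of two parabolas. Let
$u_1,\dots,u_4$ be the values of $xy$ at the four intersection points. Periodicity
makes the $u_i$ real and non-negative, while for all $a,b\in\C$
\[
\sum_i u_i(u_i-1)^2=7ab,\qquad \sum_{i<j<k}u_iu_ju_k=1-ab.
\]
Hence $0\le ab\le1$, and a look at large solutions excludes $0<ab<1$.

Some ingredients have precedents. Comparing the positive fixed point with
infinity was proposed in \cite{CGM2} and carried out in \cite{BMR}, where the
trace formula of Lemma~\ref{fixed} appears. Products of the $a_n$ taken five steps
apart, as in Lemma~\ref{infty}, are used in \cite{CGM3} to find unbounded
solutions. What we have not found in the literature is the pair of identities
above and the positivity argument based on them.

The proof of Theorem~\ref{main} does not need the two general theorems of
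\cite{CGM}, but these too have short proofs. For the first one, let $F=(f,g)$ be
holomorphic near the origin, with
\begin{equation}\label{local}
f=\alpha x+\sum_{i+j\ge2}f_{i,j}x^iy^j,\qquad
g=\beta y+\sum_{i+j\ge2}g_{i,j}x^iy^j,
\end{equation}
where $\alpha$ is a primitive $p$-th root of unity and $\beta=1/\alpha$. Call
$(i,j)$, or $x^iy^j$, {\it resonant} if $\alpha^{i-j}=\alpha$. Put $c_{1,0}=1$,
$c_{0,1}=0$ and, for $i+j\ge2$,
\begin{equation}\label{rec}
r_{i,j}=\sum_{1\le k+l<i+j}c_{k,l}\,[x^iy^j]\,(f^kg^l),\qquad
c_{i,j}=\begin{cases}0&\text{if $(i,j)$ is resonant},\\[2pt]
\dfrac{r_{i,j}}{\alpha-\alpha^{i-j}}&\text{otherwise}.\end{cases}
\end{equation}
Here $[x^iy^j]$ extracts a Taylor coefficient and $f^kg^l$ is a product of
powers. The three quantities of \cite[Thm.~1]{CGM} are, after collecting terms,
\begin{align*}
\cP_1&=\alpha(\alpha^3-1)f_{2,1}
 +(\alpha^2+\alpha+1)f_{1,1}\big(\alpha^2g_{1,1}+(1-2\alpha)f_{2,0}\big)
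 +2\alpha^2f_{0,2}g_{2,0},\\
\cP_2&=(1-\alpha^3)g_{1,2}
 +(\alpha^2+\alpha+1)g_{1,1}\big(f_{1,1}+\alpha(\alpha-2)g_{0,2}\big)
 +2\alpha^2f_{0,2}g_{2,0},\\
\cP_3&=\alpha^3(\alpha^3-1)^3(\alpha^2+1)(\alpha+1)\,f^{(4)}_{3,2}.
\end{align*}
The last line is the formula by which $\cP_3$ is obtained in \cite[Sec.~4]{CGM}.
In it, $f^{(4)}_{3,2}$ is the coefficient of $x^3y^2$ in the first component of
$\Phi^{-1}\circ F\circ\Phi$, where $\Phi$ is a change of variables, tangent to the
identity, that removes the terms of degrees $2$, $3$ and $4$.

\begin{teo}\label{loc1}
Let $\beta=1/\alpha$ and $p\ge5$. If the map \eqref{local} is $p$-periodic, then
$r_{i,j}=0$ for every resonant $(i,j)$ with $i+j\ge2$, and
$\cP_1=\cP_2=\cP_3=0$.
\end{teo}

We show in Remark~\ref{P3} that $f^{(4)}_{3,2}=r_{3,2}$, so \eqref{rec} is a
compact form of the third condition. We neither use nor verify the expansion of
$\cP_3$ into monomials in \cite[App.~A]{CGM}. In the arXiv version it appears to
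be misprinted, as several terms of the coefficient of $\alpha^{12}$ are repeated.

The second general result is \cite[Thm.~2]{CGM}, written in terms of
$\delta=\alpha-1$.

\begin{teo}\label{loc2}
Let $\alpha$ be a primitive $p$-th root of unity and take $\beta=1$ in
\eqref{local}. If $F$ is $p$-periodic, then $f_{1,1}=g_{0,2}=0$ and
\begin{gather*}
\delta f_{1,2}=2f_{0,2}(f_{2,0}-g_{1,1}),\qquad \delta g_{0,3}=f_{0,2}g_{1,1},\\
\delta^2f_{1,3}+\delta\,(3f_{0,3}g_{1,1}+2f_{0,2}g_{1,2}-2f_{2,0}f_{0,3}
 -2f_{2,1}f_{0,2})=4g_{2,0}f_{0,2}^2,\\
\delta^2g_{0,4}-\delta\,(f_{0,3}g_{1,1}+f_{0,2}g_{1,2})+g_{2,0}f_{0,2}^2=0.
\end{gather*}
\end{teo}

Sections~\ref{prel} and~\ref{proofmain} contain the whole proof of
Theorem~\ref{main}. Section~\ref{planar}, which is independent of them, proves
Theorems~\ref{loc1} and~\ref{loc2}.

\section{Some consequences of global periodicity}\label{prel}

Let $G_c(x,y)=(y,(c+y)/x)$ and $G=G_b\circ G_a$, so that
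$G^k(x_1,x_2)=(x_{2k+1},x_{2k+2})$. Since $G_a$ and $G_b$ are birational, the
solution of \eqref{eq} is well defined for all initial conditions outside
countably many curves. So if \eqref{eq} is globally $p$-periodic, then $G^p=\Id$
as a rational map.

A point with $xy\ne0$ is fixed by $G$ when it solves
\begin{equation}\label{par}
x^2=a+y,\qquad y^2=b+x.
\end{equation}

\begin{lem}\label{fixed}
If $G^p=\Id$, then $xy$ is real and non-negative at every solution
$(x,y)\in\C^2$ of \eqref{par}.
\end{lem}

\begin{proof}
We may assume $xy\ne0$. Then $G_a(x,y)=(y,x)$ and $G_b(y,x)=(x,y)$, and
\[
DG(x,y)=\begin{pmatrix}0&1\\-1&1/y\end{pmatrix}
\begin{pmatrix}0&1\\-1&1/x\end{pmatrix}
\]
has determinant $1$ and trace $1/(xy)-2$. By the chain rule its $p$-th power is
the identity, so its eigenvalues are $e^{\pm i\theta}$ with $\theta$ real. Thus
$1/(xy)=2+2\cos\theta\ge0$.
\end{proof}

Substituting $y=x^2-a$ turns \eqref{par} into
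\begin{equation}\label{quartic}
x^4-2ax^2-x+a^2-b=0.
\end{equation}
So \eqref{par} has four solutions, counted with the multiplicities of the roots
of \eqref{quartic}. Let $u_1,\dots,u_4$ be the values of $u=xy$ at them.

\begin{lem}\label{sums}
For all $a,b\in\C$,
\[
\sum_iu_i=3,\qquad \sum_iu_i(u_i-1)^2=7ab,\qquad \sum_{i<j<k}u_iu_ju_k=1-ab.
\]
\end{lem}

\begin{proof}
Write $\langle\,\cdot\,\rangle$ for the sum over the four solutions. Newton's
identities for \eqref{quartic} give $\langle x\rangle=0$, $\langle x^2\rangle=4a$
and $\langle x^3\rangle=3$. Hence $\langle y\rangle=\langle x^2-a\rangle=0$ and
$\langle u\rangle=\langle x^3-ax\rangle=3$. By \eqref{par},
\[
ux=b+x+ay,\qquad uy=a+y+bx,\qquad u^2=ab+ax+by+u.
\]
Summing, $\langle ux\rangle=4b$, $\langle uy\rangle=4a$ and
$\langle u^2\rangle=3+4ab$. Multiplying the third relation by $u$ and summing,
\[
\langle u^3\rangle=3ab+4ab+4ab+(3+4ab)=3+15ab.
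\]
The second and third sums in the statement are therefore
\[
\langle u^3\rangle-2\langle u^2\rangle+\langle u\rangle=7ab
\quad\text{and}\quad
\tfrac16\big(\langle u\rangle^3-3\langle u\rangle\langle u^2\rangle
+2\langle u^3\rangle\big)=1-ab.\qedhere
\]
\end{proof}

\begin{lem}\label{infty}
If $G^p=\Id$ and $ab\ne0$, then $(ab)^p=1$.
\end{lem}

\begin{proof}
Fix $r\ne0$ not of the form $-a^kb^l$ with $k,l\in\Z$. Take $x_1=t$, $x_2=rt$ and
let $t\to\infty$. Suppose that for some $n$ we have $x_n\to\infty$ and
$x_{n+1}/x_n\to\rho$, where $\rho=ra^kb^l$ for some $k,l\in\Z$. By the choice of
$r$, both $a_{n+1}+\rho$ and $a_{n+1}+a_n/\rho$ are nonzero. So \eqref{eq} gives,
in turn,
\[
x_{n+2}\to\rho,\qquad x_{n+3}\to0,\qquad x_{n+4}\to\frac{a_n}\rho,\qquad
x_{n+5}\to\infty,
\]
all these terms being nonzero for large $t$, and then
\[
\frac{x_{n+6}}{x_{n+5}}=\frac{1+a_n/x_{n+5}}{x_{n+4}}\to\frac\rho{a_n}.
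\]
Thus the assumption holds again at $n+5$, with $\rho$ divided by $a_n$. It holds
at $n=1$, and $a_na_{n+5}=ab$, so $x_{10p+2}/x_{10p+1}\to r/(ab)^p$. But this
quotient equals $r$, because $G^{5p}=\Id$.
\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proofmain}

\noindent\textsl{Necessity.} Assume that $G^p=\Id$. By Lemma~\ref{fixed} all the
$u_i$ are non-negative, so $0\le ab\le1$ by Lemma~\ref{sums}. By
Lemma~\ref{infty}, either $ab=0$ or $ab=1$.

In both cases Lemma~\ref{sums} shows that some $u_i$ vanishes. Indeed, if $ab=0$,
each of the four $u_i$ is $0$ or $1$, and their sum is $3$. If $ab=1$, then
$u_1u_2u_3=0$.

So \eqref{par} has a solution with $x=0$ or $y=0$, which means that $b=a^2$ or
$a=b^2$. If $ab=0$, this gives $a=b=0$. If $ab=1$, it gives $a^3=1$ and $b=1/a$.
These are the cases in the statement.

\medskip

\noindent\textsl{Sufficiency.} For $a=b=0$ and for $a=b=1$ the solutions are the
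classical cycles
\[
x,\ y,\ \frac yx,\ \frac1x,\ \frac1y,\ \frac xy,\ x,\ y,\dots
\quad\text{and}\quad
x,\ y,\ \frac{1+y}x,\ \frac{1+x+y}{xy},\ \frac{1+x}y,\ x,\ y,\dots,
\]
of periods $6$ and $5$. In case (ii) we have $a_{n+1}^2=a_n$, so the substitution
$x_n=a_{n+1}z_n$ turns \eqref{eq} into the $5$-periodic recurrence
$z_{n+2}z_n=1+z_{n+1}$. Hence $x_{n+5}=(a_n/a_{n+1})\,x_n$ and $x_{n+10}=x_n$.
Since $a\ne b$ and $x_3\not\equiv x_1$, the period is exactly $10$. \qed

\section{Proof of Theorems~\ref{loc1} and~\ref{loc2}}\label{planar}

We write $O(n)$ for terms of degree at least $n$. Both proofs rest on summing
along an orbit, the device behind the Montgomery--Bochner Theorem \cite{MZ}. For
Theorem~\ref{loc1} we solve the scalar equation $U\circ F=\alpha U$ instead of
conjugating $F$. This is the classical approach of Schr\"oder's equation; see
\cite{MM} for a recent account.

\begin{lem}\label{tele}
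Let $F$ be as in \eqref{local} with $\beta=1/\alpha$ and $F^p=\Id$. If
$U\circ F-\alpha U=R+O(n+1)$, where $U$ is holomorphic and $R$ is homogeneous of
degree $n$, then $R$ has no resonant monomials.
\end{lem}

\begin{proof}
The sum $\sum_{k=0}^{p-1}\alpha^{-k}(U\circ F-\alpha U)\circ F^k$ telescopes to
$0$. Its part of degree $n$ is
$\sum_{k=0}^{p-1}\alpha^{-k}R(\alpha^kx,\alpha^{-k}y)$, in which each resonant
monomial of $R$ appears multiplied by $p$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{loc1}]
Let $U_n=\sum_{1\le k+l<n}c_{k,l}x^ky^l$. We claim that for $n\ge2$
\[
U_n\circ F-\alpha U_n=\sum_{i+j=n}r_{i,j}x^iy^j+O(n+1).
\]
This is clear for $n=2$. If it holds for $n$, then the resonant $r_{i,j}$ of
degree $n$ vanish by Lemma~\ref{tele}. Passing to $U_{n+1}$ adds
$(\alpha^{i-j}-\alpha)c_{i,j}$ to the coefficient of $x^iy^j$, $i+j=n$, which
cancels the remaining ones. The terms of degree $n+1$ are then given by
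\eqref{rec}. This proves the claim, and with it the first assertion.

By \eqref{rec},
\[
r_{2,1}=f_{2,1}+2\alpha f_{1,1}\frac{f_{2,0}}{\alpha-\alpha^2}
+\Big(\alpha g_{1,1}+\frac{f_{2,0}}\alpha\Big)\frac{f_{1,1}}{\alpha-1}
+\frac{2g_{2,0}}\alpha\,\frac{f_{0,2}}{\alpha-\alpha^{-2}},
\]
so $\cP_1=\alpha(\alpha^3-1)r_{2,1}=0$. Exchanging $x$ and $y$ replaces $\alpha$
by $1/\alpha$ and swaps $f_{i,j}$ with $g_{j,i}$. This turns $\cP_1$ into
$\alpha^{-4}\cP_2$, so $\cP_2=0$.

Finally, let $V_5=y+O(2)$ be the analogue of $U_5$ under this exchange. Then
$\Phi=(U_5,V_5)^{-1}$ removes the terms of degrees $2$, $3$ and $4$. For any
$\Phi$ that does so, Lemma~\ref{tele} applied to $\Phi^{-1}\circ F\circ\Phi$, with
$U=x$ and $n=5$, gives $f^{(4)}_{3,2}=0$. Hence $\cP_3=0$.
\end{proof}

\begin{nota}\label{P3}
Whenever $\Phi$ exists, $f^{(4)}_{3,2}=r_{3,2}$, whether or not $F$ is periodic.
Indeed, write $\Phi^{-1}=(\xi,\eta)$. Then
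\[
\xi\circ F-\alpha\xi=\sum_{i+j=5}f^{(4)}_{i,j}x^iy^j+O(6),\qquad
\eta\circ F-\eta/\alpha=O(5).
\]
For resonant $(k,l)$ with $k+l\ge2$, the product $M=\xi^k\eta^l$ satisfies
$M\circ F-\alpha M=O(6)$. Subtracting multiples of such products from $\xi$, we
remove its resonant monomials of degrees $2$ to $4$ and keep the first equation.
That equation then forces the coefficients of degree at most $4$ to be the
$c_{k,l}$, and its term in $x^3y^2$ reads $r_{3,2}=f^{(4)}_{3,2}$.
\end{nota}

\begin{proof}[Proof of Theorem~\ref{loc2}]
If $p=1$, then $F=\Id$ and there is nothing to prove. Otherwise $\delta\ne0$, and
the equation $f(x,y)=x$ defines a curve $x=h(y)=h_2y^2+h_3y^3+\cdots$. Let
$V=y+O(2)$ be the mean of the second components of $\Id,F,\dots,F^{p-1}$. Then
$V\circ F=V$. On the curve $F$ preserves both $x$ and $V$, which are local
coordinates, so the curve consists of fixed points:
\[
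0=g(h(y),y)-y=g_{0,2}y^2+(g_{0,3}+g_{1,1}h_2)y^3
+(g_{0,4}+g_{1,2}h_2+g_{1,1}h_3+g_{2,0}h_2^2)y^4+\cdots.
\]
At these points $(DF)^p=\Id$. The trace $f_x+g_y$ thus takes finitely many values
along the curve, so it is constantly $\alpha+1$. Since $g_y=1-g_xh'$ there,
\begin{align*}
0=f_x-g_xh'-\alpha={}&f_{1,1}y+\big(f_{1,2}+2(f_{2,0}-g_{1,1})h_2\big)y^2\\
&+\big(f_{1,3}+(2f_{2,0}-3g_{1,1})h_3+2(f_{2,1}-g_{1,2})h_2
-4g_{2,0}h_2^2\big)y^3+\cdots.
\end{align*}
In particular $f_{1,1}=0$, so $f(h(y),y)=h(y)$ gives $h_2=-f_{0,2}/\delta$ and
$h_3=-f_{0,3}/\delta$. With these values, the six displayed coefficients give the
six conditions of the statement.
\end{proof}

\end{document}
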